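\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\title{Optimal Paving and a Conjecture of Popa and Vaes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popa and Vaes conjectured that every zero-diagonal self-adjoint
contraction has an $r$-paving of norm at most $t_r=2\sqrt{r-1}/r$, both
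for matrices and over ultrapowers of maximal abelian subalgebras
(MASAs). They also asked whether $t_r$ is always a lower bound for the
paving constant. We disprove the conjecture for every $r\ge3$, by real
symmetric orthogonal matrices.

We then answer both questions for every MASA in every $\mathrm{II}_1$
factor. The paving constant is never less than $t_r$. For $r\ge3$ it
equals $t_r$ exactly when the MASA has no three orthogonal corners
conjugate under normalizing partial isometries, and otherwise it exceeds
$t_r$ by a gap depending only on $r$. Moreover, a MASA is singular if and
only if the bound $t_r$ can be attained for any two self-adjoint
contractions at once.

The lower bounds come from an explicit construction that applies also to
operator-valued pavings. It forces a paving of norm $t_r$ to imitate two
determinantal processes, and these disagree on a triangle.
\end{abstract}

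\maketitle

\section{Introduction and main results}

For a matrix $X$, we write $\norm X$ for its operator norm and $X[T]$ for
its principal submatrix on a set $T$ of coordinates. Fix an integer
$r\ge2$, and let
\[
p_r(X)=\min_{\mathcal P}\max_{T\in\mathcal P}\norm{X[T]},
\]
where $\mathcal P$ runs over the partitions of the coordinates into at
most $r$ sets. Throughout the paper,
\[
\kappa=\sqrt{r-1},\qquad t=t_r=\frac{2\kappa}{r},
\]
and $\omega$ is a free ultrafilter on $\mathbb N$.

Anderson~\cite{And} reformulated the Kadison--Singer problem~\cite{KS} as
the assertion that $p_r(X)\to0$ as $r\to\infty$, uniformly over
zero-diagonal contractions. Marcus, Spielman, and Srivastava~\cite{MSS}
proved this. Ravichandran and Srivastava~\cite{RS} obtained the rate
$O(r^{-1/2})$, whose order cannot be improved~\cite{CEKP}. Shen, Wang, and
Zhi~\cite{SWZ} used the theorem of~\cite{MSS} to prove a
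dimension-independent commutator bound, which has since been extended to
finite von Neumann algebras~\cite{Wang}. They also computed $p_r$, for
dyadic $r$, on a family of zero-diagonal Hermitian unitaries, where it
tends to $r^{-1/2}$. We take up this second part of their work and ask how
large $p_r$ can be on such matrices.

Free probability suggests the answer $t_r$, the normalized spectral radius
of the $r$-regular tree. Popa and Vaes~\cite{PV2} conjectured that
$p_r(X)\le t_r$ for every zero-diagonal Hermitian contraction, as the
central case of a conjecture on general MASAs. For $r=2$ the bound is
trivial. Our first result shows that it fails in every other case.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is a real symmetric orthogonal matrix $X$ with
zero diagonal such that
\[
p_r(X)>\frac{2\sqrt{r-1}}{r}.
\]
\end{theorem}

Our second result determines where the conjecture does hold. Let $\cA$ be
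a MASA in a $\mathrm{II}_1$ factor $\cM$, and let
$\cA^\omega\subset\cM^\omega$ be the tracial ultrapowers. Write
$\cM^\omega\ominus\cA^\omega$ for the kernel of the trace-preserving
expectation onto $\cA^\omega$. An \emph{$r$-paving} of
$x\in\cM^\omega$ is a partition of unity $p_1,\dots,p_r$ in $\cA^\omega$,
and its \emph{norm} is $\max_k\norm{p_kxp_k}$. Following~\cite{PV2}, put
\[
\varepsilon_r(\cA\subset\cM)=\sup_x\,\inf_{p_1,\dots,p_r}\,
\max_k\norm{p_kxp_k},
\]
where $x$ runs over the self-adjoint contractions in
$\cM^\omega\ominus\cA^\omega$.

Popa and Vaes proved that $\varepsilon_r\ge r^{-1/2}$ for every
MASA~\cite{PV1}. Building on~\cite{Popa}, they showed that
$\varepsilon_r\le t_r$ for singular MASAs, with equality in certain free
products~\cite[Theorem~4.1 and Proposition~4.3]{PV2}. They conjectured
that $\varepsilon_r\le t_r$ always, and they asked whether
$\varepsilon_r\ge t_r$ always~\cite[Section~1 and Remark~4.2]{PV2}. A recent
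preprint~\cite{OAI} proves their earlier conjecture on the order of
magnitude, and so gives $\varepsilon_r=O(r^{-1/2})$ for all MASAs.

A partial isometry $u\in\cM$ is \emph{normalizing} if $u^*u,uu^*\in\cA$
and $u\cA u^*=\cA uu^*$. We say that $\cA$ \emph{has $m$ conjugate
corners} if there are nonzero normalizing partial isometries
$u_1,\dots,u_m$ with a common source and mutually orthogonal ranges.
A MASA is singular precisely when it does not have two conjugate corners.
A Cartan subalgebra has $m$ conjugate corners for every $m$. If $\cA$ is
singular, then $\cA\otimes\C^2\subset\cM\otimes M_2(\C)$ has two but not
three.

\begin{theorem}\label{thm:main2}
For every $r\ge2$ and every MASA $\cA$ in a $\mathrm{II}_1$ factor $\cM$,
\[
\varepsilon_r(\cA\subset\cM)\ge t_r.
\]
For $r\ge3$ there is $\delta_r>0$, depending only on $r$, such that:
\begin{enumerate}
\item[(i)] If $\cA$ does not have three conjugate corners, then
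$\varepsilon_r(\cA\subset\cM)=t_r$.
\item[(ii)] If $\cA$ has three conjugate corners, then
$\varepsilon_r(\cA\subset\cM)\ge t_r+\delta_r$.
\item[(iii)] $\cA$ is singular if and only if every two self-adjoint
contractions in $\cM^\omega\ominus\cA^\omega$ have a common $r$-paving of
norm at most $t_r$.
\end{enumerate}
\end{theorem}

Thus the paving constant is now known exactly for all singular MASAs, and
the conjecture fails for every Cartan subalgebra of a $\mathrm{II}_1$
factor. In (iii), the existence of common pavings over a singular MASA is
\cite[Theorem~4.1]{PV2}, and the converse is new. We do not determine the
value of $\varepsilon_r$ in case (ii), or the supremum of $p_r$ over
zero-diagonal Hermitian contractions.

\subsection{Proof strategy and outline}

Section~\ref{sec:programs} constructs matrices whose paved resolvents obey
a prescribed recursion, whatever the paving. In Section~\ref{sec:potential}
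we choose the recursion so that a bounded potential increases at a fixed
rate if the paving has norm below $t$. This gives the universal lower
bound. At norm $t$ the potential can remain bounded only by spending most
of its time near one critical point. Section~\ref{sec:triangle} attaches
small matrices $y$ there. The upper edge of the spectrum then imposes a
linear system solved by the determinantal process with kernel
$(1-\kappa y)/r$, and the lower edge imposes one solved by the kernel
$(1+\kappa y)/r$. For a suitable $3\times3$ matrix $y$ the two systems
have no common solution. On two points the processes coincide, and
Section~\ref{sec:masa} uses this to prove the upper bound in (i).

Several ideas come from elsewhere. Resolvent potentials were used for an
online lower bound of Alon--Boppana type by Srivastava and
Trevisan~\cite{ST}. The plan of magnifying the defect of a triangle by a
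recursion at its critical point is one we recall from a 2026
counterexample to the Bilu--Linial signing conjecture, due, if our
recollection is right, to Z.~Xu. No result of that work is used. The free
product estimate in Section~\ref{sec:masa} is in the spirit of Lehner's
norm formula~\cite{Leh}, and it rests on Popa's independence
theorem~\cite{Popa}.

\section{Matrices with a prescribed resolvent recursion}
\label{sec:programs}

This section supplies the matrices for all the lower bounds. To treat
matrices and MASAs together, we allow operator-valued partitions.

A \emph{tracial algebra} is a von Neumann algebra with a faithful normal
tracial state $\tau$. On matrices over it, $\norm{\cdot}_2$ is the
$L^2$-norm of $\Tr\otimes\tau$, with $\Tr$ unnormalized. Scalar matrices
$X$ are identified with $X\otimes1$.

\begin{definition}
Let $Q$ be a tracial algebra. A \emph{$Q$-coloring} of a finite set $V$
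assigns to each $v\in V$ a partition of unity $\pi_v^1,\dots,\pi_v^r$ in
$Q$. Put $P_k=\diag(\pi_v^k)_{v\in V}$. For a matrix $X$ indexed by $V$,
the \emph{paving norm} of the coloring is
\[
\nu(X)=\max_k\norm{P_kXP_k}.
\]
\end{definition}

The least value of $\nu(X)$ over $\C$-colorings is $p_r(X)$.

\subsection{Programs and their matrices}

A \emph{program} is a finite sequence of steps, the $j$th of which produces
a real symmetric contraction $w_j$ on $\R^{d_j}$. A \emph{block} of $w_j$
is a matrix $\iota^*w_j\iota$, given together with a real isometry $\iota$
whose range is invariant under $w_j$. In particular, $w_j$ is a block of
itself. Step $j$ is specified by:
\begin{itemize}
\item an integer $m\ge0$;
\item blocks $u_1,\dots,u_\ell$ of matrices produced earlier, where
$\ell\ge0$ and repetitions are allowed;
\item a real symmetric contraction $w_j$ of the same size as
$0_m\oplus u_1\oplus\dots\oplus u_\ell$, whose first $m$ diagonal entries
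vanish.
\end{itemize}
We write $Z_j=w_j-(0_m\oplus u_1\oplus\dots\oplus u_\ell)$, so that
$\norm{Z_j}\le2$.

For $L\ge1$, let $S_L\colon\R^L\to\R^{\{\pm1\}^L}$ be the isometry with
entries $S_L(s,i)=2^{-L/2}s_i$. If $(a_s)$ is a family of equal-sized
matrices over a tracial algebra, with average $\bar a$, then
\begin{equation}\label{eq:bessel}
\Bigl\lVert(I\otimes S_L)^*\Bigl(\bigoplus_sa_s\Bigr)(I\otimes S_L)
-\bar a\otimes I_L\Bigr\rVert_2^2\le2\max_s\norm{a_s}_2^2 .
\end{equation}
Indeed, the $(i,i')$ entry of the compression is the average of
$s_is_{i'}a_s$. The functions $s_is_{i'}$ with $i<i'$ are orthonormal, so
Bessel's inequality applies.

Fix a program with $J$ steps and an integer $n\ge1$. Put $L_J=n$ and
$L_{j-1}=(\ell+1)2^{L_j}$, where $\ell$ belongs to step $j$. Starting from
$V_0=\varnothing$, we construct increasing finite sets $V_j$, real
symmetric contractions $X_j$ on $\R^{V_j}$, and isometries
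\[
B_j\colon\Bigl(\bigoplus_{\alpha\le j}\R^{d_\alpha}\Bigr)\otimes\R^{L_j}
\to\R^{V_j},\qquad
X_jB_j=B_j\Bigl(\bigoplus_{\alpha\le j}w_\alpha\otimes I\Bigr).
\]

At step $j$, put $N=2^{L_j}$. Cut $\R^{L_{j-1}}$ into coordinate pieces of
dimension $N$, numbered $0,\dots,\ell$, and index the coordinates of each
piece by $s\in\{\pm1\}^{L_j}$. Obtain $V_j$ from $V_{j-1}$ by adding, for
each $s$, an $m$-tuple of new vertices $(1,s),\dots,(m,s)$. Define an
isometry
\[
C_j\colon\Bigl(\bigoplus_{\alpha<j}\R^{d_\alpha}\oplus\R^{d_j}\Bigr)
\otimes\R^N\to\R^{V_j}
\]
as follows. On the summands with $\alpha<j$, it is $B_{j-1}$ on piece $0$.
On the first $m$ coordinates of $\R^{d_j}$, it is the identification with
the new vertices. On the coordinates of $u_i$, it is $B_{j-1}$ on the
invariant subspace defining $u_i$, tensored with piece $i$. Set
\[
X_j=(X_{j-1}\oplus0)+C_j\bigl((0\oplus Z_j)\otimes I\bigr)C_j^*,
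\qquad B_j=C_j(I\otimes S_{L_j}).
\]
The range of $C_j$ reduces $X_j$, which acts there as
$\bigoplus_{\alpha\le j}w_\alpha\otimes I$. On the orthogonal complement
nothing has changed. Hence $X_j$ and $B_j$ have the required properties.

Write $X^{(n)}=X_J$ and $V^{(n)}=V_J$. The set $V^{(n)}$ and its tuples
depend only on $n$ and on the numbers $m,\ell$ of the steps.

Every row of $B_j$ has squared norm at most $n2^{-n}$. For a new vertex the
squared norm is $L_j2^{-L_j}$, and for an old vertex it does not increase.
Step $j$ therefore changes each old diagonal entry by at most $2n2^{-n}$,
and the new diagonal entries are zero. Subtracting the diagonal and
rescaling, we obtain zero-diagonal real symmetric contractions
$\widehat X^{(n)}$ with
\begin{equation}\label{eq:clean}
\lVert\widehat X^{(n)}-X^{(n)}\rVert\le4Jn2^{-n}.
\end{equation}

\subsection{The limiting resolvents}

As $n\to\infty$, the paved resolvents on the ranges of the $B_j$ satisfy
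exact identities. The averaging in \eqref{eq:bessel} makes all copies of a
block share one resolvent, however the coloring is chosen.

\begin{proposition}\label{prop:limit}
Let $0<\rho<1$. Fix a program and, for each $n$, a $Q_n$-coloring of
$V^{(n)}$. Suppose that $\lim_\omega\nu(X^{(n)})\le\rho$, and let $Q$ be
the tracial ultraproduct of the $Q_n$.

For each step $j$ there are a tracial algebra $\widetilde Q_j\supset Q$,
with trace-preserving expectation $E_j$ onto $Q$, and partitions of unity
$(\pi_i^k)_{k\le r}$ in $\widetilde Q_j$, for $1\le i\le m$. They depend
only on the colorings and the tuples. For each color $k$, sign
$\sigma=\pm1$, and real $z>\rho$, there are
$G_j\in M_{d_j}(\widetilde Q_j)$ such that
\begin{equation}\label{eq:recursion}
0\le G_j\le\frac1{z-\rho},\qquad G_j=D_j+\sigma D_jZ_jG_j,
\end{equation}
where
\[
D_j=z^{-1}\diag(\pi_1^k,\dots,\pi_m^k)\oplus\Gamma(u_1)\oplus\dots
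\oplus\Gamma(u_\ell),\qquad
\Gamma(\iota^*w_\alpha\iota)=\iota^*E_\alpha(G_\alpha)\iota .
\]
If the projections of the colorings commute within each tuple added at
step $j$, then all the $\pi_i^k$ of that step commute.
\end{proposition}

\begin{proof}
Negating every $w_j$ negates $X^{(n)}$, so we may take $\sigma=1$. Fix $k$,
and write $P$ for the restriction of $P_k$ to the vertex set under
consideration.

First let $z\ge5$, and put $R_j=P(z-PX_jP)^{-1}P$, so that
$\norm{R_j}\le1/4$. Let $\Gamma_{\alpha,j}$ be the normalized partial trace
over $\R^{L_j}$ of the $(\alpha,\alpha)$ corner of $B_j^*R_jB_j$, and put
\[
\Delta_j=\Bigl\lVert B_j^*R_jB_j-\bigoplus_{\alpha\le j}
\Gamma_{\alpha,j}\otimes I\Bigr\rVert_2 .
\]
The subtracted term is the orthogonal projection of $B_j^*R_jB_j$ onto the
matrices of that form. We show that $\Delta_j$ is bounded independently of
$n$.

Let $D_{j,s}$ be given by the formula for $D_j$, using the projections at
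the tuple $s$ and the matrices $\Gamma_{\alpha,j-1}$. Let $Y$ be the
compression by $C_j$ of the paved resolvent of $X_{j-1}\oplus0$. Since
distinct inputs occupy distinct pieces, $Y$ lies within $\Delta_{j-1}$, in
$\norm{\cdot}_2$, of
\[
Y'=\bigoplus_s\Bigl(\bigoplus_{\alpha<j}\Gamma_{\alpha,j-1}
\oplus D_{j,s}\Bigr).
\]
With $Z=(0\oplus Z_j)\otimes I$, the resolvent identity gives
$C_j^*R_jC_j=(1-YZ)^{-1}Y$. Moreover,
\[
(1-YZ)^{-1}Y-(1-Y'Z)^{-1}Y'=(1-YZ)^{-1}(Y-Y')(1-ZY')^{-1},
\]
and both inverses on the right have norm at most $2$. Writing
$G_{j,s}=(1-D_{j,s}Z_j)^{-1}D_{j,s}$, we obtain
\begin{equation}\label{eq:onestep}
\Bigl\lVert C_j^*R_jC_j-\bigoplus_s\Bigl(\bigoplus_{\alpha<j}
\Gamma_{\alpha,j-1}\oplus G_{j,s}\Bigr)\Bigr\rVert_2\le4\Delta_{j-1}.
\end{equation}
Compress by $I\otimes S_{L_j}$ and use \eqref{eq:bessel}. This gives
$\Delta_j\le4\Delta_{j-1}+O(1)$, so $\Delta_j=O(1)$ by induction. It also
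shows that $\Gamma_{\alpha,j}-\Gamma_{\alpha,j-1}$, for $\alpha<j$, and
$\Gamma_{j,j}-N^{-1}\sum_sG_{j,s}$ have $L^2$-norm $O(L_j^{-1/2})$.

Let $\widetilde Q_j$ be the ultraproduct of the algebras $\C^N\otimes Q_n$,
with uniform measure on the index $s$. Let $E_j$ average over $s$, and let
$\pi_i^k$ be the class of $(\pi^k_{(i,s)})_s$. The assertion about
commutation is then immediate.

For $f\in C[-1,1]$, take the $d_j\times d_j$ diagonal corners of
$C_j^*Pf(PX_jP)PC_j$ belonging to $w_j$, one for each $s$. Let
$\Theta_j(f)\in M_{d_j}(\widetilde Q_j)$ be the class of this family. The
map $\Theta_j$ is positive and contractive. Put
$G_j(z)=\Theta_j((z-\cdot)^{-1})$. The estimates above show that, for
$z\ge5$, the identity in \eqref{eq:recursion} holds and $E_j(G_j(z))$ is
the class of $\Gamma_{j,J}$.

The functions $(z-\cdot)^{-1}$ with $z\ge5$ span a dense subspace of
$C[-1,1]$. Hence, for every $f$, the element $E_j\Theta_j(f)$ is the class
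of a normalized partial trace of a corner of $B_J^*Pf(PX_JP)PB_J$. By the
hypothesis on $\nu(X^{(n)})$, it is zero when $f$ vanishes on
$[-\rho,\rho]$. Since $E_j$ is faithful and $\Theta_j$ is positive,
$\Theta_j(f)=0$ for such $f$ as well. Thus $\Theta_j$ factors through
$C[-\rho,\rho]$. It follows that $G_j(z)$ extends analytically to
$z>\rho$, with the stated bounds. The identity in \eqref{eq:recursion}
persists by analytic continuation.
\end{proof}

\section{A potential function and the universal lower bound}
\label{sec:potential}

We now choose the steps. Throughout this section we are in the situation
of Proposition~\ref{prop:limit}, with $\rho<z<1$. The sign $\sigma$ is
fixed, and the color is shown only when we sum over it.

\subsection{Ports, cells, and rotations}

A \emph{port} is a block equal to the $1\times1$ zero matrix. Its
\emph{value} is the positive element $M=\Gamma(0)\in Q$. Each of our
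programs begins with the step $m=1$, $\ell=0$, $w_1=0$, which creates a
port.

For a real symmetric $m\times m$ contraction $y$ with zero diagonal, put
\begin{equation}\label{eq:W}
W(y)=\begin{pmatrix}y&(1-y^2)^{1/2}\\(1-y^2)^{1/2}&-y\end{pmatrix}.
\end{equation}
This is a symmetric orthogonal matrix with zero diagonal. To \emph{attach
the cell $W(y)$} to a port means to perform the step whose inputs are $m$
copies of that port and whose output is $W(y)$. For this step
\eqref{eq:recursion} reads
\begin{equation}\label{eq:cell}
G=D+\sigma DW(y)G,\qquad
D=z^{-1}\diag(\pi_1^k,\dots,\pi_m^k)\oplus MI_m .
\end{equation}

Consider the case $m=1$, $y=0$, and write $\pi=\pi_1^k$. Then
\eqref{eq:cell} gives
\[
G_{21}=\sigma MG_{11},\qquad G_{22}=M+\sigma MG_{12},\qquad
zG_{11}=\pi+\pi MG_{11}.
\]
In particular $G_{11}=\pi G_{11}=G_{11}\pi$. Let $g\ge0$ be the expectation
of $G_{11}$ onto $Q$. We obtain
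\begin{equation}\label{eq:single}
\Gamma(W(0))=\begin{pmatrix}g&\sigma gM\\ \sigma Mg&M+MgM\end{pmatrix},
\qquad \sum_k\tau\bigl((z-M_k)g_k\bigr)=\sum_k\tau(\pi_1^k)=1 .
\end{equation}

Next let $u$ be a direct sum of blocks, let $\Gamma$ be the corresponding
direct sum of their resolvents, and let $\varphi$ be a real vector in the
space of $u$. Take also a port, with unit vector $\eta$ and value $M$. For
$0<\theta\le1$, put $U=\exp\bigl(\theta(\varphi\eta^*-\eta\varphi^*)\bigr)$.
To \emph{rotate the port toward $(u,\varphi)$} means to perform the step
with $m=0$, these inputs, and output $U(u\oplus0)U^*$. The line through
$U\eta$ is a new port.

\begin{lemma}\label{lem:rotation}
If $|\varphi|\le2$, the value of the new port is
$M+\theta^2F(u,\varphi)+O(\theta^3)$, where
\begin{equation}\label{eq:F}
F(u,\varphi)=(\varphi-\sigma u\varphi M)^*\,\Gamma\,
(\varphi-\sigma u\varphi M)-|\varphi|^2M
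+\sigma\langle\varphi,u\varphi\rangle M^2 .
\end{equation}
The error is in operator norm, and its constant depends only on $z-\rho$.
\end{lemma}

\begin{proof}
Here $D=\Gamma\oplus M$ and $Z=U(u\oplus0)U^*-(u\oplus0)$. We have
\begin{gather*}
U\eta=\bigl(1-\tfrac12\theta^2|\varphi|^2\bigr)\eta+\theta\varphi
+O(\theta^3),\\
Z=-\theta\bigl(\eta(u\varphi)^*+u\varphi\,\eta^*\bigr)+O(\theta^2),\qquad
\eta^*Z\eta=\theta^2\langle\varphi,u\varphi\rangle+O(\theta^3).
\end{gather*}
Iterating \eqref{eq:recursion} gives $G=D+\sigma DZD+DZDZD+O(\theta^3)$.
Up to $O(\theta^3)$, the compressions of these three terms to $U\eta$ are
\begin{gather*}
M+\theta^2\bigl(\varphi^*\Gamma\varphi-|\varphi|^2M\bigr),\\
\sigma\theta^2\bigl(\langle\varphi,u\varphi\rangle M^2
-M(u\varphi)^*\Gamma\varphi-\varphi^*\Gamma u\varphi M\bigr),\\
\theta^2M(u\varphi)^*\Gamma u\varphi M .
\end{gather*}
Their sum is $M+\theta^2F(u,\varphi)$.
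\end{proof}

A \emph{plain round} attaches $W(0)$ to the current port and rotates that
port toward $(W(0),e_1)$, where $e_1=(1,0)$. The new port then becomes the
current one. A \emph{round fed by $(u,\varphi)$}, where $u$ is an earlier
block and $|\varphi|\le1$, rotates toward
$(W(0)\oplus u,\,e_1\oplus\varphi)$ instead. The expression \eqref{eq:F}
is additive over direct sums and quadratic in $\varphi$. By
\eqref{eq:single},
\begin{equation}\label{eq:Fplain}
F(W(0),e_1)=(1-M^2)g(1-M^2)-M(1-M^2).
\end{equation}

\subsection{The potential}

The potential is chosen to cancel the two factors around $g$ in
\eqref{eq:Fplain}. For $a\ge0$, define $h$ and $c_z$ by $h(0)=0$ and
\[
h'(a)=\frac{z-a}{(1-a^2)^2},\qquad c_z(a)=\frac{a(z-a)}{1-a^2}
\qquad(a<z),
\]
with $h'(a)=c_z(a)=0$ for $a\ge z$. The function $h'$ is nonnegative and
Lipschitz. The \emph{potential} of a port is
\[
H=\sum_{k=1}^r\tau\bigl(h(M_k)\bigr),\qquad
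0\le H\le\frac r{(1-z^2)^2}.
\]

\begin{lemma}\label{lem:potential}
A round fed by $(u,\varphi)$ increases the potential by at least
\[
\theta^2\Bigl(1-\sum_k\tau\bigl(c_z(M_k)\bigr)
+\sum_k\tau\bigl(h'(M_k)F_k(u,\varphi)\bigr)\Bigr)-K\theta^3,
\]
where $K$ depends only on $r$, $z$, and $\rho$. For a plain round the same
holds without the second sum.
\end{lemma}

\begin{proof}
For positive $M,M'\in Q$,
\[
\bigl|\tau h(M')-\tau h(M)-\tau\bigl(h'(M)(M'-M)\bigr)\bigr|
\le\tfrac12\operatorname{Lip}(h')\norm{M'-M}_2^2 .
\]
To see this, integrate the scalar inequality against the positive measure
$I\times I'\mapsto\tau(1_I(M)1_{I'}(M'))$. Now apply
Lemma~\ref{lem:rotation}. By \eqref{eq:Fplain} and the trace property,
\[
\tau\bigl(h'(M)F(W(0),e_1)\bigr)
=\tau\bigl((z-M)_+g\bigr)-\tau\bigl(c_z(M)\bigr).
\]
Since $g\ge0$, the first term is at least $\tau((z-M)g)$. Summing over the
colors and using \eqref{eq:single} completes the proof.
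\end{proof}

The number $t$ enters through the identity
\begin{equation}\label{eq:square}
\frac1r-c_t(a)=\frac{(1-\kappa a)^2}{r(1-a^2)}\qquad(0\le a<t),
\end{equation}
where $c_t$ is defined by the same formula as $c_z$. It follows from
$rt=2\kappa$ and $r-1=\kappa^2$, and it shows that $c_t\le1/r$.

\begin{theorem}\label{thm:lower}
Let $r\ge2$ and $0<\rho<t$. There is a real symmetric contraction $X$ with
zero diagonal such that $\nu(X)>\rho$ for every coloring over every
tracial algebra.
\end{theorem}

\begin{proof}
Fix $z\in(\rho,t)$. Since $c_z\le(z/t)c_t\le z/(rt)$, a plain round
increases the potential by at least $\theta^2(1-z/t)-K\theta^3$. Choose
$\theta$ so that this number is positive. Then take a program with so many
plain rounds that the total increase would exceed $r(1-z^2)^{-2}$.

For this program the hypothesis of Proposition~\ref{prop:limit} cannot
hold. Hence $\lim_\omega\inf\nu(X^{(n)})>\rho$, where the infimum is over
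all colorings. By \eqref{eq:clean}, we may take $X=\widehat X^{(n)}$ for a
suitable $n$.
\end{proof}

\section{Determinantal constraints and proof of the main theorem}
\label{sec:triangle}

From now on $r\ge3$, so that $\kappa>1$ and $1/\kappa<t<1$. We first
exhibit small systems of matrix inequalities with no solution. We then
show that pavings of norm $t$ would solve them.

\subsection{Two systems with no solution}

For a Hermitian contraction $y$, put
\[
\Lambda(y)=(1-\kappa y)(\kappa+y)^{-1}=r(\kappa+y)^{-1}-\kappa .
\]
This matrix is positive definite when $\norm y<1/\kappa$. Inverses of
principal submatrices are always extended by zero, and the inverse of the
empty submatrix is zero.

\begin{lemma}\label{lem:dpp}
Let $y$ be a Hermitian $m\times m$ matrix with $\norm y<1/\kappa$. There
is a probability measure $\mu_y$ on the subsets of $\{1,\dots,m\}$ with
\begin{equation}\label{eq:dpp}
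\sum_{T\supset S}\mu_y(T)=\det\frac{(1-\kappa y)[S]}r,\qquad
\sum_T\mu_y(T)\,\Lambda(y)[T]^{-1}=\frac{\kappa+y}r .
\end{equation}
\end{lemma}

\begin{proof}
Put $L=\Lambda(y)/\kappa$ and $\mu_y(T)=\det L[T]/\det(1+L)$. Then
\[
(1+L)^{-1}=\frac{\kappa(\kappa+y)}r,\qquad
L(1+L)^{-1}=\frac{1-\kappa y}r .
\]
The first identity in \eqref{eq:dpp} is the standard inclusion formula for
this determinantal process~\cite{Mac}. Differentiating
$\det(1+L)=\sum_T\det L[T]$ with respect to $L$ gives
$\sum_T\mu_y(T)L[T]^{-1}=(1+L)^{-1}$, which is the second.
\end{proof}

A \emph{fractional partition} of $\{1,\dots,m\}$ is a family of numbers
$q_T\ge0$, indexed by its nonempty subsets, with $\sum_{T\ni i}q_T=1$ for
every $i$.

\begin{definition}
Let $\cY$ be a finite set of real symmetric $m\times m$ matrices with zero
diagonal and norm less than $1/\kappa$. We call $\cY$ \emph{obstructing} if
no fractional partition satisfies
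\begin{equation}\label{eq:constraint}
\sum_Tq_T\,\Lambda(\sigma y)[T]^{-1}\le\kappa+\sigma y
\qquad(y\in\cY,\ \sigma=\pm1).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:obstruct}
Put $b=1/(3\kappa)$. Both of the following sets are obstructing:
\[
\cY_2=\left\{\begin{pmatrix}0&b\\b&0\end{pmatrix},
\begin{pmatrix}0&2b\\2b&0\end{pmatrix}\right\},\qquad
\cY_3=\left\{\begin{pmatrix}0&b&b^2/\kappa\\b&0&b\\b^2/\kappa&b&0
\end{pmatrix}\right\}.
\]
\end{lemma}

\begin{proof}
All three matrices have norm at most $2b<1/\kappa$. Suppose that $q$
satisfies \eqref{eq:constraint}. Multiply the difference of the two sides
by the positive definite matrix $\Lambda(\sigma y)$ and take the trace.
The result is
\[
\tr(1-\sigma\kappa y)-\sum_Tq_T|T|=m-m=0 .
\]
Thus equality holds in \eqref{eq:constraint}, and Lemma~\ref{lem:dpp} gives
\begin{equation}\label{eq:linear}
\sum_T\bigl(q_T-r\mu_{\sigma y}(T)\bigr)\Lambda(\sigma y)[T]^{-1}=0 .
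\end{equation}

For $y\in\cY_2$, the off-diagonal entry of $\Lambda(y)^{-1}$ is nonzero.
So \eqref{eq:linear} forces $q_{12}=(1-\kappa^2y_{12}^2)/r$. The two
matrices give different values, a contradiction.

Now let $y$ be the matrix in $\cY_3$, and first take $\Lambda=\Lambda(y)$.
The $(1,3)$ cofactor of $\kappa+y$ is zero, while the $(1,2)$ and $(2,3)$
cofactors equal $b^3/\kappa-\kappa b\ne0$. Hence $\Lambda_{13}=0$ and
$\Lambda_{12}\Lambda_{23}\ne0$. It follows that
\[
(\Lambda[13]^{-1})_{13}=0,\qquad(\Lambda^{-1})_{13}\ne0,\qquad
(\Lambda[12]^{-1})_{12}\ne0 .
\]
The $(1,3)$ entry of \eqref{eq:linear} gives $q_{123}=r\mu_y(123)$. The
$(1,2)$ entry then gives $q_{12}=r\mu_y(12)$.

Next take $\Lambda=\Lambda(-y)$, and put $c_T=q_T-r\mu_{-y}(T)$. The
$2\times2$ principal minors of $1-\kappa y$ and $1+\kappa y$ agree, but
their determinants differ. By \eqref{eq:dpp},
\[
c_{12}+c_{123}=0,\qquad
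c_{123}=-\frac{2\kappa^3\det y}{r^2}=-\frac{4\kappa^2b^4}{r^2}\ne0 .
\]
The $(1,2)$ entry of \eqref{eq:linear} therefore gives
\[
0=(\Lambda^{-1})_{12}-(\Lambda[12]^{-1})_{12}
=\frac{(\Lambda^{-1})_{13}(\Lambda^{-1})_{32}}{(\Lambda^{-1})_{33}} .
\]
However, $\Lambda^{-1}=\kappa^{-1}\bigl(r(1+\kappa y)^{-1}-1\bigr)$. The
$(1,3)$ and $(2,3)$ cofactors of $1+\kappa y$ are $(\kappa^2-1)b^2$ and
$\kappa b(b^2-1)$, and neither is zero. This is a contradiction.
\end{proof}

\subsection{Forcing the constraints}

By \eqref{eq:square}, a plain round makes progress at level $t$ unless the
port values are close to $1/\kappa$. We use this twice. It first provides
a port with nearly known values, and it then detects any violation of
\eqref{eq:constraint} in a cell attached to that port.

\begin{proposition}\label{prop:force}
Let $\cY$ be an obstructing set of $m\times m$ matrices. There are
$\delta>0$, a finite set $V$ with distinguished disjoint $m$-tuples, and
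zero-diagonal real symmetric contractions $X_y$ on $\R^V$, for $y\in\cY$,
with the following property. Every coloring of $V$ over a tracial algebra
whose projections commute within each distinguished tuple satisfies
\[
\max_{y\in\cY}\nu(X_y)\ge t+\delta .
\]
\end{proposition}

\begin{proof}
Take $\rho=t$ and $z=t+\gamma$, where $0<\gamma\le(1-t)/2$ is small. In
this proof, $C$ denotes constants depending only on $r$ and $\cY$. Choose
$\theta$ with $K\theta\le\gamma$ in Lemma~\ref{lem:potential}, and then an
integer $I$ with $I\theta^2\ge1/\gamma$.

\smallskip
\emph{The programs.}
For $y\in\cY$, run $I$ plain rounds from the initial port. Attach a cell
$W(y)$ to each of the $I$ ports at which these rounds start. The tuples
added with these cells are the distinguished ones. Fix a finite
$\gamma$-net of the unit sphere of $\R^{2m}$. For each of the $I$ cells and
each $\varphi$ in the net, run $I$ further rounds from the initial port,
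all fed by that cell and the vector $\gamma^{1/4}\varphi$.

The resulting matrices $X_y^{(n)}$ have the same vertices and tuples for
all $y$. By \eqref{eq:clean}, it suffices to show that, for small $\gamma$,
no sequence of colorings commuting within the distinguished tuples has
$\lim_\omega\max_y\nu(X_y^{(n)})\le t$. Suppose that there is such a
sequence, and apply Proposition~\ref{prop:limit} for each $y$.

\smallskip
\emph{A nearly critical port.}
For a port with values $M_1,\dots,M_r$, define $d\ge0$ by
\[
d^2=\sum_k\tau\bigl(\min(|M_k-1/\kappa|,1)^2\bigr).
\]
By \eqref{eq:square}, $1/r-c_t(a)\ge\min(|a-1/\kappa|,1)^2/r$ for all
$a\ge0$. Also $c_z\le c_t+C\gamma$, and all potentials lie in $[0,C]$. Sum
the estimate of Lemma~\ref{lem:potential} over a run of $I$ rounds, and
divide by $I\theta^2$. For a run fed by $(u,\varphi')$, we obtain
\begin{equation}\label{eq:average}
\text{average over the run of }\quad
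\frac{d^2}r+\sum_k\tau\bigl(h'(M_k)F_k(u,\varphi')\bigr)\ \le\ C\gamma .
\end{equation}
For the plain run, the same holds without the sum. Add these inequalities
for the plain run over $y$ and $\sigma$. We find one position in that run
at which $d^2\le C\gamma$ for every $y$ and both signs. From now on we use
the cell attached at this position.

\smallskip
\emph{The resolvent of the cell.}
The projections $\pi_i^k$ of this cell commute, and they do not depend on
$y$ or $\sigma$. For $T\subset\{1,\dots,m\}$, put
\[
e_{k,T}=\prod_{i\in T}\pi_i^k\prod_{i\notin T}(1-\pi_i^k),\qquad
q_T=\sum_k\tau(e_{k,T}).
\]
The numbers $q_T$ with $T\ne\varnothing$ form a fractional partition.

Fix $y$ and $\sigma$, and write $W=W(y)$. Compress
$(tI_m\oplus\kappa I_m)-\sigma W$ to the coordinates in $T$ together with
the last $m$ coordinates. The lower corner of this compression is
$\kappa+\sigma y>0$. Its Schur complement is the submatrix on $T$ of
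\begin{equation}\label{eq:schur}
t-\sigma y-(1-y^2)(\kappa+\sigma y)^{-1}=\frac{r-2}r\,\Lambda(\sigma y).
\end{equation}
So the compression is positive definite. Let $\mathcal G_T$ be its inverse,
extended by zero. With
$D_*=t^{-1}\diag(\pi_i^k)\oplus\kappa^{-1}I_m$, the operator
$1-\sigma D_*W$ has an inverse of norm at most $C$, and
\[
G_*:=(1-\sigma D_*W)^{-1}D_*=\sum_T\mathcal G_T\otimes e_{k,T}.
\]

We compare $G_*$ with the operators $G,D,M$ of \eqref{eq:cell}. Let $e$ be
the spectral projection of $M$ on which $|M-1/\kappa|\le\gamma^{1/3}$. Since
$d^2\le C\gamma$, we have $\tau(1-e)\le C\gamma^{1/3}$. Obtain $D_1$ from
$D$ by replacing $M$ with $Me+\kappa^{-1}(1-e)$. Then
$\norm{D_1-D_*}\le C\gamma^{1/3}$. For small $\gamma$, the self-adjoint
operator $G_1=(1-\sigma D_1W)^{-1}D_1$ therefore exists and satisfies
$\norm{G_1-G_*}\le C\gamma^{1/3}$. By \eqref{eq:cell},
\[
G-G_1=(1-\sigma D_1W)^{-1}(D-D_1)(1+\sigma WG),
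\]
so the support of $G-G_1$ has trace at most $m\tau(1-e)$. Since $G\ge0$, we
also have $G-G_1\ge-C$. The negative part of $G-G_1$ thus has trace at most
$C\gamma^{1/3}$. Take expectations onto $Q$, and let $\Gamma_{*,k}$ denote
that of $G_*$. We conclude that
\begin{equation}\label{eq:celllower}
\Gamma_k(W)\ge\Gamma_{*,k}-Y_k,\qquad Y_k\ge0,\qquad
(\Tr\otimes\tau)(Y_k)\le C\gamma^{1/3},
\end{equation}
where $\norm{\Gamma_{*,k}}\le C$.

\smallskip
\emph{The fed runs.}
For $\varphi$ in the net, put $\psi=(1-\sigma W/\kappa)\varphi$ and
\[
\beta=\psi^*\Bigl(\sum_{k,T}\tau(e_{k,T})\,\mathcal G_T
-r(\kappa-\sigma W)^{-1}\Bigr)\psi .
\]
Consider any port in the run fed by this cell and $\gamma^{1/4}\varphi$.
Let $M_k$ and $d$ now refer to that port. By \eqref{eq:F},
\[
\tau\bigl(h'(M_k)F_k(W,\varphi)\bigr)
=\tau\bigl(\xi(M_k)^*\Gamma_k(W)\xi(M_k)\bigr)-\tau\bigl(\zeta(M_k)\bigr),
\]
where
\[
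\xi(a)=h'(a)^{1/2}(\varphi-\sigma aW\varphi),\qquad
\zeta(a)=h'(a)\bigl(a-\sigma\langle\varphi,W\varphi\rangle a^2\bigr).
\]
Both functions are bounded by $C$ on $[0,\infty)$. Both differ from their
values at $1/\kappa$ by at most $C\min(|a-1/\kappa|,1)$, because
$1/\kappa<t$. These values are
\[
\xi(1/\kappa)=h'(1/\kappa)^{1/2}\psi,\qquad
\zeta(1/\kappa)=h'(1/\kappa)\,\psi^*(\kappa-\sigma W)^{-1}\psi .
\]
Using \eqref{eq:celllower}, we obtain
\[
\sum_k\tau\bigl(h'(M_k)F_k(W,\varphi)\bigr)
\ge h'(1/\kappa)\beta-Cd-C\gamma^{1/3}.
\]
Insert this into \eqref{eq:average}, recalling that
$F(W,\gamma^{1/4}\varphi)=\gamma^{1/2}F(W,\varphi)$. Since
$d^2/r-C\gamma^{1/2}d\ge-C\gamma$, we get
\[
\gamma^{1/2}h'(1/\kappa)\beta\le C\gamma+C\gamma^{5/6}.
\]
As $h'(1/\kappa)\ge t-1/\kappa>0$, it follows that $\beta\le C\gamma^{1/3}$.

This holds throughout the net, and $1-\sigma W/\kappa$ is invertible. Hence
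\[
\sum_{k,T}\tau(e_{k,T})\,\mathcal G_T
\le r(\kappa-\sigma W)^{-1}+C\gamma^{1/3}
=\frac r{r-2}(\kappa+\sigma W)+C\gamma^{1/3}.
\]
Take upper-left $m\times m$ corners and use \eqref{eq:schur}. This gives
\[
\sum_Tq_T\,\Lambda(\sigma y)[T]^{-1}\le\kappa+\sigma y+C\gamma^{1/3}
\qquad(y\in\cY,\ \sigma=\pm1).
\]
The fractional partitions form a compact set, and $\cY$ is obstructing. So
these inequalities are impossible once $\gamma$ is small enough.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:force} to $\cY_3$, which is obstructing by
Lemma~\ref{lem:obstruct}. Scalar colorings commute, so we obtain a
zero-diagonal real symmetric contraction $X_0$ with $p_r(X_0)\ge t+\delta$.
The matrix $X=W(X_0)$ of \eqref{eq:W} is real, symmetric, and orthogonal,
and it has zero diagonal. It contains $X_0$ as a principal submatrix, so
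$p_r(X)\ge p_r(X_0)>t$.
\end{proof}

The matrices produced by this proof are enormous, since the multiplicities
$L_j$ grow as a tower of exponentials. We have not tried to estimate
$\delta$ or to find a small counterexample.

\section{Paving over maximal abelian subalgebras}
\label{sec:masa}

In this section we prove Theorem~\ref{thm:main2}. Its lower bounds follow
by placing the matrices above inside $\cM$. Its upper bound follows by
coloring conjugate pairs according to Lemma~\ref{lem:dpp}.

\subsection{Transferring the lower bounds}

Conjugate corners are exactly what makes the colorings of a tuple commute.

\begin{lemma}\label{lem:embed}
Suppose that $\cA$ has $m$ conjugate corners, where $m\ge1$. Let $V$ be a
finite set with distinguished disjoint $m$-tuples. There is an injective
$*$-homomorphism $\Phi\colon M_V(\C)\to\cM$ that sends zero-diagonal
matrices into $\cM\ominus\cA$ and has the following property. Every
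partition of unity $p_1,\dots,p_r$ in $\cA^\omega$ defines a coloring of
$V$ over a tracial algebra, commuting within each tuple, such that
\[
\max_k\norm{p_k\Phi(X)p_k}=\nu(X)\qquad\text{for all }X\in M_V(\C).
\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m$ be normalizing, with common source $e$ and orthogonal
ranges. Let $c$ run over the tuples and the vertices belonging to no tuple.
Since $\cA$ is diffuse, it contains nonzero orthogonal projections
$f_c\le e$ of equal trace. Since $\cM$ is a factor, there are partial
isometries $s_c$ with a common source $f$ and ranges $f_c$.

Put $a_v=u_is_c$ if $v$ is the $i$th vertex of the tuple $c$, and
$a_v=u_1s_v$ if $v$ belongs to no tuple. The $a_v$ have source $f$ and
orthogonal ranges in $\cA$. Define
$\Phi(X)=\sum_{v,v'}X_{vv'}a_va_{v'}^*$. The terms with $v\ne v'$ have zero
expectation onto $\cA$.

The projections $\pi_v^k=a_v^*p_ka_v$ form a coloring over $f\cM^\omega f$,
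and
\[
p_k\Phi(X)p_k=\sum_{v,v'}a_v\,\pi_v^kX_{vv'}\pi_{v'}^k\,a_{v'}^* .
\]
This gives the equality of norms. On a tuple $c$, all the $\pi_v^k$ lie in
the abelian algebra $s_c^*\cA^\omega s_c$.
\end{proof}

\subsection{The upper bound without three conjugate corners}

We use the following form of Popa's independence
theorem~\cite[Theorem~4.1(a)]{Popa}, as stated in the proof
of~\cite[Theorem~4.1]{PV2}.

\begin{theorem}[Popa]\label{thm:popa}
Let $\cA$ be a singular MASA in a $\mathrm{II}_1$ factor $\cM$, and let
$\mathcal X\subset\cM^\omega\ominus\cA^\omega$ be a countable set of
contractions. There is a diffuse von Neumann subalgebra
$\cB\subset\cA^\omega$ such that
\[
\tau(x_0b_1x_1\cdots b_lx_l)=0
\]
whenever $l\ge1$, the $b_i\in\cB$ have trace zero,
$x_1,\dots,x_{l-1}\in\mathcal X$, and $x_0,x_l\in\mathcal X\cup\{1\}$.
\end{theorem}

The next lemma is a converse to Proposition~\ref{prop:force} in the free
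setting. It turns an inequality of the form \eqref{eq:constraint} into a
norm bound.

\begin{lemma}\label{lem:free}
Let $\cM_0$ and $\cM_1$ be subalgebras of a tracial algebra that are free
over a common subalgebra $\cN_0$, with trace-preserving expectation $E$
onto $\cN_0$. Let $x\in\cM_0$ be a self-adjoint contraction, put $y=E(x)$,
and let $p\in\cM_1$ be a projection. Suppose that $p\Lambda(y)p\ge0$ and
that, for all $\eta>0$,
\[
E\Bigl(\bigl(p(\Lambda(y)+\eta)p\bigr)^{-1}\Bigr)\le\frac{\kappa+y}r ,
\]
where the inverse is taken in the corner of $p$. Then $pxp\le tp$.
\end{lemma}

\begin{proof}
Work on $L^2(\cM_0\vee\cM_1)$. For $i=0,1$, let $\Pi_i$ project onto the
closed span of $\cN_0$ and the reduced words whose first letter comes from
$\cM_{1-i}\ominus\cN_0$. These projections commute with $\cN_0$ and
satisfy
\[
\Pi_0+\Pi_1\ge1,\qquad \Pi_ic\,\Pi_i=E(c)\Pi_i\quad(c\in\cM_i).
\]

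Put $g=(\kappa+y)/(r-2)$. Since
$(\kappa-x)^{-1}\le(\kappa+x)/(\kappa^2-1)$, we have
$E((\kappa-x)^{-1})\le g$. Thus $(\kappa-x)^{-1/2}\Pi_0g^{-1/2}$ is a
contraction, which means that $\kappa-x\ge g^{-1}\Pi_0$. Therefore
\[
t-x\ \ge\ t-\kappa+g^{-1}-g^{-1}\Pi_1
\ =\ \frac{r-2}r\,\Lambda(y)-g^{-1}\Pi_1 .
\]
Let $a=\frac{r-2}r\,p(\Lambda(y)+\eta)p\in\cM_1$. By hypothesis,
$E(a^{-1})\le g$. So $a^{-1/2}\Pi_1g^{-1/2}$ is a contraction, and
$pg^{-1}\Pi_1p\le a$. Combining the two estimates gives
$p(t-x)p\ge-\eta p$. Let $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\cA$ does not have three conjugate corners, then every self-adjoint
contraction $x\in\cM^\omega\ominus\cA^\omega$ has an $r$-paving of norm at
most $t$.
\end{proposition}

\begin{proof}
By Zorn's lemma, there is a maximal normalizing partial isometry $v$,
possibly zero, whose source $e_1$ and range $e_2$ are orthogonal. Put
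$e_0=1-e_1-e_2$ and $e=e_0+e_1$.

The MASA $\cA e$ is singular in $e\cM e$. Otherwise $e\cM e$ contains a
nonzero normalizing partial isometry $u$ with orthogonal source and range.
After cutting down, each of these lies below $e_0$ or below $e_1$. If both
lie below $e_0$, then $v+u$ contradicts maximality. In the remaining case
we may assume, passing to $u^*$ if necessary, that $f=u^*u\le e_1$. Then
$f,u,vf$ give three conjugate corners.

\smallskip
\emph{A free extension.}
Let $\cN\cong\cA^\omega e_0\oplus M_2(\cA^\omega e_1)$ be generated by
$\cA^\omega$ and $v$, and let $E$ be the trace-preserving expectation onto
$\cN$. Choose a unitary $u_0\in e\cM e$ with zero expectation onto $\cA$;
it suffices to exchange two halves of $e$. Choose an $E$-invariant von
Neumann subalgebra $\cM_0\subset\cM^\omega$, with separable predual,
containing $x,v,u_0$. Put $\cA_0=\cM_0\cap\cA^\omega$ and
\[
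\cN_0=\cM_0\cap\cN\cong\cA_0e_0\oplus M_2(\cA_0e_1).
\]

Apply Theorem~\ref{thm:popa} in the corner of $e$, with $\mathcal X$ an
$L^2$-dense subset of the unit ball of $e\cM_0e\ominus\cA_0e$. By
approximation, its conclusion holds for all letters from that space. For
$b\in\cB$, put $\hat b=ebe+vbv^*$. This embeds $\cB$ unitally in the center
of $\cN$, which is contained in $\cA^\omega$.

If $\tau(b)=0$ and $a\in\cA_0e$, then $\tau(ba)=\tau(u_0b\,au_0^*)=0$.
Hence $\cM_1=\cN_0\vee\hat\cB$ is isomorphic to
$\cN_0\mathbin{\bar\otimes}\cB$, with the product trace.

We claim that $\cM_0$ and $\cM_1$ are free over $\cN_0$. Since $\hat\cB$
commutes with $\cN_0$, it suffices to show that
\[
\tau(\hat b_1c_1\hat b_2\cdots c_{l-1}\hat b_lc_l)=0
\]
for trace-zero $b_i\in\cB$, for $c_1,\dots,c_{l-1}\in\cM_0\ominus\cN_0$,
and for $c_l\in\cM_0$. Expanding each $\hat b_i$ gives a sum of terms
$\tau(b_1x_1\cdots b_lx_l)$, where $x_i=s^*c_is'$ with $s,s'\in\{e,v\}$.
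Here $x_i\in e\cM_0e\ominus\cA_0e$ for $i<l$. Write $x_l=x_l^\circ+a$, with
$a\in\cA_0e$ and $x_l^\circ\in e\cM_0e\ominus\cA_0e$. The contribution of
$x_l^\circ$ vanishes by Theorem~\ref{thm:popa}. That of $a$ vanishes by the
preceding paragraph if $l=1$. If $l\ge2$, it vanishes by
Theorem~\ref{thm:popa} after absorbing $a$ into $x_{l-1}$. This proves the
claim.

\smallskip
\emph{The coloring.}
Since $x$ has zero expectation onto $\cA^\omega$,
\[
y=E(x)=0\oplus\begin{pmatrix}0&\beta\\\bar\beta&0\end{pmatrix}
\]
for a measurable function $\beta$ in $\cA_0e_1$ with $|\beta|\le1$. Use the
diffuse algebra $\cB$ as a source of randomness in each fiber of $\cN_0$.
Color a point of $e_0$ uniformly at random. For a pair, color the first
point uniformly. Give the second point the same color with probability
$(1-\kappa^2|\beta|^2)_+/r$, and otherwise one of the other colors,
uniformly. This defines a partition of unity $p_1,\dots,p_r$ in
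$\cA_0\vee\hat\cB\subset\cA^\omega$.

We check the hypothesis of Lemma~\ref{lem:free} for $\sigma x$ and $p_k$,
fiber by fiber. On $e_0$, and on pairs with $|\beta|<1/\kappa$, the class
of color $k$ has law $\mu_{\sigma y}$. Indeed, its inclusion probabilities
are those in \eqref{eq:dpp}, for either sign. So the hypothesis follows
from Lemma~\ref{lem:dpp}.

On pairs with $|\beta|\ge1/\kappa$, the two points have different colors.
Both diagonal entries of $\Lambda(\sigma y)$ equal
\[
\lambda=\frac{\kappa(1+|\beta|^2)}{\kappa^2-|\beta|^2}>0 .
\]
The expected inverse is thus at most $1/(r\lambda)$ times the identity, and
it suffices to have $1/\lambda\le\kappa-|\beta|$. This is equivalent to
$\kappa+|\beta|\le\kappa(1+|\beta|^2)$, which holds because
$\kappa|\beta|\ge1$.

Lemma~\ref{lem:free} now gives $\pm p_kxp_k\le tp_k$ for every $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

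Every MASA has one conjugate corner, given by $u_1=1$.
Theorem~\ref{thm:lower} and Lemma~\ref{lem:embed} with $m=1$ therefore show
that $\varepsilon_r(\cA\subset\cM)\ge\rho$ for every $\rho<t$. Neither
result requires $r\ge3$, so the first assertion holds for all $r\ge2$.
Together with Proposition~\ref{prop:upper}, this proves (i).

For (ii), apply Proposition~\ref{prop:force} to $\cY_3$, and
Lemma~\ref{lem:embed} with $m=3$. The constant $\delta_r$ is the constant
$\delta$ of that proposition, which does not depend on $\cA$ or $\cM$.

For (iii), a singular MASA has the required common pavings
by~\cite[Theorem~4.1]{PV2}. If $\cA$ is not singular, it has two conjugate
corners. Proposition~\ref{prop:force} for $\cY_2$, together with
Lemma~\ref{lem:embed} for $m=2$, gives two self-adjoint contractions in
$\cM\ominus\cA$ with no common $r$-paving of norm at most $t$. \qed

\medskip
Our counterexample uses both edges of the spectrum. It leaves open whether
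the largest eigenvalue alone can always be paved down to $t_r$. It also
says nothing about whether the optimal two-sided constant for matrices is
asymptotic to $t_r$ as $r\to\infty$.

\end{document}
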